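\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Singular FBSDEs without convexity]{Singular FBSDEs and Scalar Conservation Laws with a Non-Convex Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmona and Delarue solved a class of degenerate Forward-Backward Stochastic Differential Equations (FBSDEs) with a monotone, possibly discontinuous, terminal condition, assuming that the flux of the associated conservation law is uniformly convex. We show that convexity can be traded for noise. Existence and uniqueness hold over any horizon as soon as the defect of convexity, divided by the rate at which noise reaches the degenerate component, is locally square integrable in time. This contains the convex case and, for a large class of driving diffusions, leaves the shape of the flux unrestricted. The exponent $2$ cannot be lowered, and the monotonicity of the terminal condition cannot be dropped. For a binary terminal condition, we show that the appearance of a Dirac mass at the terminal time is governed by Oleinik's chord condition.
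\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fully-coupled FBSDEs are usually solved over a long time interval either because the forward equation is uniformly elliptic, as in Delarue \cite{Delarue}, or because the coefficients have a favorable monotonicity, see for instance \cite{MWZZ}. Models of emissions markets lead to a system which is never elliptic:
\begin{equation}\label{eq:fbsde}
\left\{
\begin{aligned}
dP_s&=b(s,P_s)\,ds+\sigma(s,P_s)\,dW_s,\\
dE_s&=-f(s,P_s,Y_s)\,ds,\\
dY_s&=\langle Z_s,dW_s\rangle .
\end{aligned}
\right.
\end{equation}
Here $P$ takes values in $\RR^d$, while $E$ and $Y$ are scalar. The terminal condition is given by a non-decreasing function $\phi:\RR\to[0,1]$, typically an indicator function. With $\phi_-$ and $\phi_+$ the left and right limits of $\phi$, it reads
\begin{equation}\label{eq:term}
\phi_-(E_T)\le Y_T\le\phi_+(E_T)\qquad\text{a.s.}
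\end{equation}
The value function $v$, for which $Y_s=v(s,P_s,E_s)$, formally solves the conservation law $\partial_tv+\mathcal L_pv-\partial_e[F(t,p,v)]=0$. Here $\mathcal L_p$ is the generator of $P$, and the flux $F$ is an anti-derivative of $f$ in $y$.

Following the example studied in \cite{CDET}, Carmona and Delarue \cite[Theorem 2.2]{CD} proved that \eqref{eq:fbsde}--\eqref{eq:term} is uniquely solvable when $\partial_yf\ge\ell_1>0$, that is when $F$ is uniformly convex. Chassagneux, Chotai and Crisan \cite{CCC} extended the theory to several compliance periods and to terminal conditions depending on $p$, under the same assumption. The recent work \cite{Keyworth} on Lipschitz systems in general filtrations also rests on monotonicity. Without convexity the characteristics may cross, and there is no viscosity in the direction $e$ to prevent this. Viscosity in a transverse direction does not by itself rule out singularities \cite{CGM}; see \cite{PP} for some sufficient conditions for global classical solutions when the flux does not depend on $p$. When $f$ is the sum of a function of $y$ and a linear function of a Brownian motion $P$, a change of variable from \cite{CDET,CD} restores ellipticity before $T$. Apart from such reductions, we know of no global well-posedness result for \eqref{eq:fbsde}--\eqref{eq:term} without a sign condition on $\partial_yf$.

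In the present paper we remove the sign condition. Let $\lambda(t)$ measure the lack of uniform convexity at time $t$. Let $c(t)$ be a lower bound for the response of $\int_t^Tf\,ds$ to a displacement of $W$ at time $t$. Theorem \ref{th:main} states that the system is well posed when
\[
\lambda/c\in L^2_{\rm loc}([0,T)).
\]
The case $\lambda=0$ is the existence and uniqueness theorem of \cite{CD}. If instead one coordinate of $P$ is a sufficiently regular non-degenerate scalar diffusion in which $f$ is uniformly monotone, then $f$ may depend on $y$ in an arbitrary way (Corollary \ref{co:N}).

The mechanism is the following. The level sets of $v$ are tilted in the $(p,e)$ variables, so that $|Z|\ge c\,\partial_ev$. A steep profile in $e$ therefore forces $Y$ to oscillate. But $Y$ is a martingale in $[0,1]$, so that its expected quadratic variation is at most $1/4$. This bounds $\partial_ev$ and excludes shocks before $T$.

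The behavior at time $T$ changes with the flux. In the convex case, it is shown in \cite{CD} that $E_T$ charges the discontinuity point of a binary terminal condition. In Theorem \ref{th:dirac}, we show that on this event $Y_T$ can only take values at which the flux touches its convex envelope. A Dirac mass forms when the flux passes strictly below its chord. There is none when the jump is everywhere a strictly admissible shock.

We also show that several natural strengthenings of Theorem \ref{th:main} are false. With $L^q$ in place of $L^2$, for any $q<2$, there may be no solution or several. Uniform ellipticity of $P$ together with $|\partial_pf|\geq1$ does not give uniqueness in dimension $2$. Nor does our condition on the noise give uniqueness for non-monotone $\phi$. Two points are left open. Our condition on the noise is an almost sure bound, and we do not claim that it is necessary. Also, Theorem \ref{th:dirac} does not decide whether there is a Dirac mass when the flux stays above its chord but is tangent to it.

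The paper is organized as follows. Section \ref{se:wp} contains the existence and uniqueness theorem, Section \ref{se:dirac} the analysis at the terminal time, and Section \ref{se:sharp} the counterexamples.

\section{\textbf{Existence and Uniqueness without Convexity}}\label{se:wp}

The process $W$ is a $d$-dimensional Brownian motion and $(\cF_s)$ is its augmented filtration. We write $P^{t,p}$ for the solution of the first equation in \eqref{eq:fbsde} started from $p$ at time $t$. In a solution of \eqref{eq:fbsde}, the processes are adapted and $Y$ is a $[0,1]$-valued martingale. Our assumption ({\bf H}) has three parts.

\smallskip
(H.1) The Borel functions $b$, $\sigma$ and $f$, the last one being defined for $y\in[0,1]$, are $L$-Lipschitz continuous in $(p,y)$ and bounded by $L$ at $p=0$.

\smallskip
(H.2) There are $\ell>0$ and a bounded Borel function $\lambda:[0,T]\to[0,\infty)$ such that
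\[
f(t,p,y')-f(t,p,y)\ge(\ell-\lambda(t))(y'-y),\qquad y\le y'.
\]

(H.3) Either $\lambda\equiv0$, or $b,\sigma,f$ are continuously differentiable in $(p,y)$ and there is a Borel function $c$ with the following two properties. First, for every $t<T$ such that $\lambda(t)>0$ and every $p$, there is a unit vector $\eta\in\RR^d$ for which
\begin{equation}\label{eq:trans}
\int_t^T\min_{y\in[0,1]}\bigl\langle\partial_pf(s,P^{t,p}_s,y),\ \partial_pP^{t,p}_s\,\sigma(t,p)\eta\bigr\rangle\,ds\ \ge\ c(t)>0\qquad\text{a.s.}
\end{equation}
Second, the integrand being understood as $0$ where $\lambda=0$,
\begin{equation}\label{eq:K}
K(t,s):=\int_t^s\frac{\lambda(r)^2}{c(r)^2}\,dr<\infty,\qquad 0\le t\le s<T.
\end{equation}

By (H.1), condition (H.2) always holds with $\ell=1$ and $\lambda=L+1$. Condition \eqref{eq:trans} bears on the coefficients only. We set
\[
\Gamma(t)=\inf\biggl\{\frac1{\ell\,(s-t)\bigl(1-\frac12\sqrt{K(t,s)}\bigr)}\ :\ t<s\le T,\ K(t,s)<4\biggr\}.
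\]
By \eqref{eq:K} and the absolute continuity of the integral, $\Gamma$ is bounded on $[0,T']$ for every $T'<T$.

\begin{theorem}\label{th:main}
Assume {\rm({\bf H})} and let $\phi:\RR\to[0,1]$ be non-decreasing. For every initial condition $(t,p,e)\in[0,T)\times\RR^d\times\RR$, the system \eqref{eq:fbsde}--\eqref{eq:term} has a unique solution. It satisfies $Y_s=v(s,P_s,E_s)$ for $s<T$, where $v$ is continuous on $[0,T)\times\RR^d\times\RR$, and $v(s,p,\cdot)$ is non-decreasing and $\Gamma(s)$-Lipschitz continuous.

Moreover, if $\varepsilon\ge0$, any solution of \eqref{eq:fbsde} on $[t,T]$, with possibly random initial values, such that $\phi_-(E_T-\varepsilon)\le Y_T\le\phi_+(E_T+\varepsilon)$ satisfies
\begin{equation}\label{eq:stab}
|Y_s-v(s,P_s,E_s)|\le\varepsilon\,\Gamma(s),\qquad t\le s<T.
\end{equation}
\end{theorem}

When $\lambda\equiv0$, we recover the existence and uniqueness assertion of \cite[Theorem 2.2]{CD}, together with the Lipschitz constant $\Gamma(t)=1/[\ell(T-t)]$ found there. The bound on $Z$ in that theorem does not extend to non-convex fluxes, see Remark \ref{re:Z}. At the other extreme, we have the following result.

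\begin{corollary}\label{co:N}
Let $b,\sigma,f$ be independent of time, continuously differentiable, and satisfy {\rm(H.1)}. Assume that:
\begin{enumerate}
\item $dP^1_s=b_1(P^1_s)ds+\sigma_1(P^1_s)dW^1_s$, where $\sigma_1$ is of class $\mathcal C^2$, $1/L\le\sigma_1\le L$, and $b_1\sigma_1'$ and $\sigma_1''$ are bounded;
\item the other coordinates of $P$, if any, form an autonomous and possibly degenerate diffusion driven by $W^2,\dots,W^d$;
\item $|\partial_{p_1}f|\ge1/L$.
\end{enumerate}
Then Theorem \ref{th:main} applies for every $T$, with no further condition on the dependence of $f$ upon $y$, and $\Gamma(t)\le C(T-t)^{-2}$.
\end{corollary}

\noindent{\bf Proof.} Take $\ell=1$ and $\lambda=L+1$. It\^o's formula for $\log\partial_{p_1}P^1-\log\sigma_1(P^1)$ gives
\[
\partial_{p_1}P^1_s\,\sigma_1(p_1)=\sigma_1(P^1_s)\exp\int_t^s\Bigl(b_1'-\frac{b_1\sigma_1'}{\sigma_1}-\frac12\sigma_1\sigma_1''\Bigr)(P^1_r)\,dr,
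\]
which is bounded from below by a positive constant. Since $\partial_{p_1}f$ has a constant sign, \eqref{eq:trans} holds with $\eta=\pm(1,0,\dots,0)$ and $c(t)=c_0(T-t)$. Then $K(t,s)\le1$ for $s=t+c_1(T-t)^2$ if $c_1>0$ is small enough. \qed

\begin{remark}
The assumptions of Corollary \ref{co:N} are invariant under $y\mapsto1-y$, so it covers non-increasing terminal conditions as well. Theorem \ref{th:main} also allows the noise to reach $E$ through a chain of integrations. If $P^1=W^1$, $dP^{i+1}_s=P^i_s\,ds$, and $f=f(p_d,y)$ is $\mathcal C^1$ and Lipschitz with $\partial_{p_d}f\ge1/L$, then \eqref{eq:trans} holds with $c(t)=(T-t)^d/(L\,d!)$.
\end{remark}

\subsection{Smooth Terminal Conditions}
In this subsection, $\phi$ is non-decreasing and of class $\mathcal C^1$, with a bounded derivative.

We first recall the small time theory, see \cite{Antonelli,Delarue}. Let $u:\RR^d\times\RR\to[0,1]$ be Lipschitz continuous, with constant $R$ in $e$, and let $0\le t_1-t\le1/(2LR)$. The map
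\[
\xi\mapsto u\Bigl(P^{t,p}_{t_1},\ e-\int_t^{t_1}f\bigl(s,P^{t,p}_s,\EE[\xi|\cF_s]\bigr)ds\Bigr)
\]
is a $1/2$-contraction in $L^2$ on the set of $[0,1]$-valued random variables. Its fixed point is the terminal value of the unique solution of \eqref{eq:fbsde} such that $Y_{t_1}=u(P_{t_1},E_{t_1})$. This solution has the form $Y_s=v(s,P_s,E_s)$, with $v$ continuous, and Lipschitz in $(p,e)$ uniformly in time.

Suppose in addition that $u$ and the coefficients are $\mathcal C^1$ in $(p,e,y)$. The difference quotients of the fixed point in $(p,e)$ are then fixed points of affine $1/2$-contractions, whose coefficients converge by dominated convergence. Hence the solution is differentiable in $L^2$ with respect to $(p,e)$, and its derivatives solve the linearized system. The same contraction estimate shows that $\partial_pv$ and $\partial_ev$ are continuous in $(t,p,e)$.

These properties are preserved when finitely many such steps are concatenated. The next estimate allows us to reach time $0$.

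\begin{proposition}\label{pr:lip}
Assume that the value function $v$ with terminal condition $\phi$ has been constructed in this way on $[t_0,T]$. Then, for $t\in[t_0,T)$, the function $v(t,p,\cdot)$ is non-decreasing and $\Gamma(t)$-Lipschitz continuous.
\end{proposition}

\noindent{\bf Proof.} Suppose first that $\lambda\equiv0$. Consider the solutions starting from $(t,p,e)$ and $(t,p,e')$, with $e<e'$. The processes $E$ and $E'$ solve the same Lipschitz ordinary differential equation, so that $E'>E$, and hence $Y'\ge Y$. By (H.2),
\[
0\le\EE[E'_T-E_T]\le e'-e-\ell(T-t)(Y'_t-Y_t),
\]
which is the claim. From now on we are in the second case of (H.3). Derivatives of $f$ are evaluated along the solution starting from $(t,p,e)$.

\smallskip
\textit{First Step. The level sets of $v$ are tilted.} Set $J_s=\partial_eE_s$, $M_s=\partial_eY_s$ and $g_s=\partial_ev(s,P_s,E_s)$. Then $M=gJ$ and $dJ_s=-\partial_yf\,M_s\,ds$, so that
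\begin{equation}\label{eq:J}
J_s=\exp\Bigl(-\int_t^s\partial_yf\,g_r\,dr\Bigr)>0.
\end{equation}
The process $M$ is a bounded martingale with $M_T=\phi'(E_T)J_T\ge0$. Therefore $M\geq0$ and $g\ge0$.

Assume that $\lambda(t)>0$ and take $\eta$ as in \eqref{eq:trans}. Let $\hat J$ and $\hat M$ be the derivatives of $E$ and $Y$ with respect to $p$ in the direction $\sigma(t,p)\eta$. Then $\hat M$ is a square integrable martingale, $\hat J_t=0$, $\hat M_T=\phi'(E_T)\hat J_T$, and
\[
d\hat J_s=-(\kappa_s+\partial_yf\,\hat M_s)\,ds,\qquad\kappa_s=\langle\partial_pf,\ \partial_pP_s\,\sigma(t,p)\eta\rangle .
\]
The Wronskian $\hat MJ-M\hat J$ equals $\hat M_t$ at time $t$ and $0$ at time $T$. The terms in $\partial_yf$ cancel in its drift, which is $\kappa M$. Since $M_T\ge0$, condition \eqref{eq:trans} yields
\[
-\hat M_t=\EE\int_t^T\kappa_sM_s\,ds=\EE\Bigl[M_T\int_t^T\kappa_s\,ds\Bigr]\ge c(t)M_t.
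\]
Now $\hat M_t=\langle\partial_pv(t,p,e),\sigma(t,p)\eta\rangle$. As the initial condition is arbitrary, we have proved that
\begin{equation}\label{eq:tilt}
|\sigma^\top\partial_pv|(t,p,e)\ge c(t)\,\partial_ev(t,p,e)\qquad\text{whenever }t\in[t_0,T),\ \lambda(t)>0.
\end{equation}

\textit{Second Step. Exponential integrability.} We have $Z_s=[\sigma^\top\partial_pv](s,P_s,E_s)$ for a.e.\ $s$. Indeed, the gradient of $v$ is bounded and continuous, so that, in $L^1$ as $r\searrow s$,
\begin{align*}
\EE\Bigl[\int_s^rZ_u\,du\Big|\cF_s\Bigr]&=\EE\bigl[\bigl(v(r,P_r,E_r)-v(r,P_s,E_s)\bigr)(W_r-W_s)\big|\cF_s\bigr]\\
&=\EE\Bigl[\int_s^r\sigma^\top(u,P_u)\,du\Big|\cF_s\Bigr]\partial_pv(s,P_s,E_s)+o(r-s),
\end{align*}
and Lebesgue's differentiation theorem applies.

Fix $s>t$ such that $k:=\frac12\sqrt{K(t,s)}<1$, and let $A_r=\int_t^r\lambda(u)g_u\,du$. By \eqref{eq:tilt}, $\lambda g\le(\lambda/c)|Z|$. Since $Y$ takes values in $[0,1]$, its conditional variance is at most $1/4$. The Cauchy--Schwarz inequality gives
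\[
\EE[A_s-A_r|\cF_r]\le\sqrt{K(t,s)}\ \EE\Bigl[\int_r^s|Z_u|^2du\Big|\cF_r\Bigr]^{1/2}\le k,\qquad t\le r\le s.
\]
We now use Khasminskii's argument. Writing $A_s^n/n!$ as an iterated integral and conditioning $n$ times, we get $\EE[A_s^n]\le n!\,k^n$. Hence $\EE[e^{A_s}]\le1/(1-k)$.

\smallskip
\textit{Third Step. Conclusion.} By (H.2) and \eqref{eq:J}, $J\le e^A$. Using the martingale property of $M$ and (H.2) once more,
\begin{align*}
\ell(s-t)\,\partial_ev(t,p,e)&=\EE\int_t^s\ell M_r\,dr\le\EE\int_t^s\bigl(\partial_yf+\lambda(r)\bigr)M_r\,dr\\
&=1-\EE[J_s]+\EE\int_t^sJ_r\,dA_r\le\EE[e^{A_s}]\le\frac1{1-k}.
\end{align*}
It remains to take the infimum over $s$. \qed

\smallskip
A first local step constructs $v$ on some interval $[T-\delta,T]$. By Proposition \ref{pr:lip}, all the subsequent steps can be given the same length $1/(2L\sup_{[0,T-\delta]}\Gamma)$. We thus obtain a value function $v^\phi$ which is continuous on the whole of $[0,T]\times\RR^d\times\RR$ and Lipschitz in $(p,e)$ uniformly in time.

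\subsection{Comparison and Passage to the Limit}
As in \cite{CD}, we enclose any solution between two smooth ones. Here the two will be translates of each other, which makes the conservation lemma of \cite{CD} unnecessary.

\begin{lemma}\label{le:comp}
Let $\psi:\RR\to[0,1]$ be non-decreasing and $\mathcal C^1$, with a bounded derivative. Let $(P,E,Y)$ solve \eqref{eq:fbsde} on $[t,T]$, with possibly random initial values. If $Y_T\le\psi(E_T)$ a.s., then $Y_s\le v^\psi(s,P_s,E_s)$ on $[t,T]$. The same holds with both inequalities reversed.
\end{lemma}

\noindent{\bf Proof.} Let $D_s=Y_s-v^\psi(s,P_s,E_s)$ and fix $s<r$. Let $\tilde E$ solve
\[
d\tilde E_u=-f\bigl(u,P_u,v^\psi(u,P_u,\tilde E_u)\bigr)du,\qquad\tilde E_s=E_s .
\]
Then $v^\psi(u,P_u,\tilde E_u)$ is a martingale on $[s,T]$, and $|E_r-\tilde E_r|\le C\int_s^r|D_u|du$ by Gronwall's lemma. For a new constant $C$,
\[
\bigl|\EE[D_r-D_s|\cF_s]\bigr|=\bigl|\EE[v^\psi(r,P_r,\tilde E_r)-v^\psi(r,P_r,E_r)|\cF_s]\bigr|\le C\,\EE\Bigl[\int_s^r|D_u|du\Big|\cF_s\Bigr].
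\]
Thus $C\int_t^\cdot|D_u|du\pm D$ are two bounded continuous submartingales. By the Doob--Meyer decomposition, $D$ is a semimartingale with drift $\beta_sD_s\,ds$, where $|\beta|\le C$. Then $D_s\exp(-\int_t^s\beta_udu)$ is a bounded martingale, and the result follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.} Let $\phi_n=\phi*j_n$, where $j_n$ is a smooth probability density supported in $(0,1/n)$. Then
\begin{equation}\label{eq:moll}
\phi_n(e)\le\phi_-(e)\le\phi_+(e)\le\phi_n(e+1/n),
\end{equation}
and the two extreme terms converge to $\phi_-(e)$ and $\phi_+(e)$ respectively. Write $v_n=v^{\phi_n}$. The coefficients do not depend on $e$, so the value function associated with $\phi_n(\cdot+a)$ is $v_n(t,p,e+a)$.

Since $\phi_m\le\phi_n(\cdot+1/n)$, Lemma \ref{le:comp} and Proposition \ref{pr:lip} give
\[
v_m(t,p,e)\le v_n(t,p,e+1/n)\le v_n(t,p,e)+\Gamma(t)/n,\qquad m,n\ge1.
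\]
Hence $v_n$ converges uniformly on $[0,T']\times\RR^d\times\RR$ for each $T'<T$. Its limit $v$ has the regularity stated in the theorem. Letting either index tend to infinity, we get
\begin{equation}\label{eq:sand}
v_n(t,p,e)\le v(t,p,e)\le v_n(t,p,e+1/n).
\end{equation}

\textit{Uniqueness.} For a solution as in the last assertion of the theorem, \eqref{eq:moll} and Lemma \ref{le:comp} yield
\[
v_n(s,P_s,E_s-\varepsilon)\le Y_s\le v_n(s,P_s,E_s+\varepsilon+1/n).
\]
Letting $n\to\infty$ proves \eqref{eq:stab}. When $\varepsilon=0$, the process $E$ must therefore solve
\begin{equation}\label{eq:ode}
dE_s=-f\bigl(s,P_s,v(s,P_s,E_s)\bigr)ds,\qquad t\le s<T.
\end{equation}
This equation is Lipschitz in $E$ on each $[t,T']$, and uniqueness follows.

\textit{Existence.} Let $E$ solve \eqref{eq:ode} with $E_t=e$. It extends continuously to $T$ since $|f(s,p,y)|\le L(1+|p|)$. By Gronwall's lemma, the forward components $E^n$ associated with $\phi_n$ converge to $E$ on $[t,T)$. Thus $Y_s:=v(s,P_s,E_s)=\lim_nv_n(s,P_s,E^n_s)$ is a bounded martingale on $[t,T)$. Call $Y_T$ its limit. As $v_n$ is continuous up to time $T$, \eqref{eq:sand} gives $\phi_n(E_T)\le Y_T\le\phi_n(E_T+1/n)$. Letting $n\to\infty$, we obtain \eqref{eq:term}. The process $Z$ is given by the martingale representation theorem. \qed

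\section{\textbf{Dirac Mass and Oleinik's Condition}}\label{se:dirac}

In this section, ({\bf H}) holds, the coefficients do not depend on time, and $\phi$ is binary. After a translation, $\phi=\one_{[0,\infty)}$. We set $F(p,y)=\int_0^yf(p,r)dr$. For frozen $p$, Oleinik's condition says that the terminal jump propagates backward as a single admissible shock if and only if $F(p,\cdot)$ lies above its chord $y\mapsto yF(p,1)$.

\begin{theorem}\label{th:dirac}
Consider the solution starting from $(t,p,e)$.

{\rm(i)} Almost surely on $\{E_T=0\}$, the tangent to $F(P_T,\cdot)$ at $Y_T$ lies below the graph of $F(P_T,\cdot)$ on the whole of $[0,1]$. In particular, suppose that for every $p'\in\RR^d$
\begin{equation}\label{eq:ol}
F(p',y)>yF(p',1)\ \text{ for }0<y<1,\qquad f(p',1)<F(p',1)<f(p',0).
\end{equation}
Then $\PP\{E_T=0\}=0$, and $Y_T=\phi(E_T)$ a.s.

{\rm(ii)} Suppose that $F(p_0,y)<yF(p_0,1)$ for some $p_0$ and some $y\in(0,1)$. Then there are $\rho,C>0$ such that
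\[
\PP\{E_T=0,\ 0<Y_T<1\}\ge1-C(T-t)^{1/4}
\]
whenever $(p,e/(T-t))$ is within distance $\rho$ of $(p_0,F(p_0,1))$.

{\rm(iii)} If, in addition to the hypothesis of {\rm(ii)}, $d=1$ and the assumptions of Corollary \ref{co:N} hold, then this probability is positive for every initial condition.
\end{theorem}

A strictly concave flux satisfies \eqref{eq:ol}. A strictly convex one satisfies the hypothesis of (ii) at every $p_0$. Thus (ii) gives a local form of \cite[Proposition 3.4]{CD}, without the H\"older continuity of $\partial_yf$ and the boundedness of $b$ and $\sigma$ assumed there.

\subsection{A Variational Formula}
The proof rests on a stochastic counterpart of Hopf's formula \cite{Hopf} for Hamilton--Jacobi equations with convex data. For an $\cF_T$-measurable $\xi$ with values in $[0,1]$, set $\xi_s=\EE[\xi|\cF_s]$ and
\[
\cJ(\xi)=\EE\Bigl[e\,\xi-\int_t^TF(P_s,\xi_s)\,ds\Bigr].
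\]
This functional need not be concave. Nevertheless, we have:

\begin{lemma}\label{le:hopf}
The random variable $Y_T$ maximizes $\cJ$.
\end{lemma}

\noindent{\bf Proof.} The functional $\cJ$ is bounded and continuous for the $L^1$ distance, for which its domain is complete. By Ekeland's variational principle \cite{Ekeland}, for each $\varepsilon>0$ there is $\xi^\varepsilon$ such that $\cJ(\xi^\varepsilon)\ge\sup\cJ-\varepsilon$ and $\cJ(\xi)\le\cJ(\xi^\varepsilon)+\varepsilon\EE|\xi-\xi^\varepsilon|$ for all $\xi$. Let $E^\varepsilon_s=e-\int_t^sf(P_r,\xi^\varepsilon_r)dr$. Differentiating along the segment from $\xi^\varepsilon$ to $\xi$, we get
\[
\EE[E^\varepsilon_T(\xi-\xi^\varepsilon)]\le\varepsilon\,\EE|\xi-\xi^\varepsilon|\qquad\text{for all }\xi.
\]
This forces $\xi^\varepsilon=1$ on $\{E^\varepsilon_T>\varepsilon\}$ and $\xi^\varepsilon=0$ on $\{E^\varepsilon_T<-\varepsilon\}$. So \eqref{eq:stab} applies to $(P_s,E^\varepsilon_s,\xi^\varepsilon_s)$. By Gronwall's lemma, $\xi^\varepsilon_s\to Y_s$ as $\varepsilon\to0$, for every $s\in[t,T)$. Since $\EE[\xi^\varepsilon]=\EE[\xi^\varepsilon_t]$, dominated convergence shows that $\cJ(\xi^\varepsilon)\to\cJ(Y_T)$. \qed

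\smallskip
We introduce the continuous non-negative function
\[
G(p,z,y)=\max_{y'\in[0,1]}\bigl[zy'-F(p,y')\bigr]-\bigl[zy-F(p,y)\bigr],
\]
and the process $z_s=E_s/(T-s)$. Note that $\cJ(Y_T)=\EE\int_t^T[z_tY_r-F(P_r,Y_r)]dr$. Compare it with $\cJ(y')$, where the constant $y'$ achieves the maximum in $G(p,z_t,\cdot)$, and use $|F(P_r,\cdot)-F(p,\cdot)|\le L|P_r-p|$. We find
\[
\EE\int_t^TG(p,z_t,Y_r)\,dr\le2L\,\EE\int_t^T|P_r-p|\,dr.
\]
By the Markov property, it follows that, for every $s\in[t,T)$,
\begin{equation}\label{eq:gap}
\EE\Bigl[\frac1{T-s}\int_s^TG(P_s,z_s,Y_r)\,dr\Big|\cF_s\Bigr]\le C(1+|P_s|)\sqrt{T-s}.
\end{equation}

\subsection{Proof of Theorem \ref{th:dirac}}
(i) On $\{E_T=0\}$,
\[
z_s=\frac1{T-s}\int_s^Tf(P_r,Y_r)\,dr\longrightarrow f(P_T,Y_T)\qquad\text{as }s\nearrow T.
\]
By \eqref{eq:gap} and Fatou's lemma, $G(P_T,f(P_T,Y_T),Y_T)=0$ a.s.\ on this event. This is the first claim.

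A tangent at an interior point which lies below the graph also lies below the chord. This is excluded by the first part of \eqref{eq:ol}. The second part excludes the tangents at $0$ and $1$. So $\{E_T=0\}$ is a null event under \eqref{eq:ol}.

\smallskip
(ii) Let $z^*=F(p_0,1)$. By assumption, $G(p_0,z^*,0)=G(p_0,z^*,1)>0$. Choose $\rho>0$ and $\delta\in(0,1/2)$ such that $G\ge\delta$ on $N\times([0,\delta]\cup[1-\delta,1])$, where $N$ is the closed ball of center $(p_0,z^*)$ and radius $2\rho$. We claim that
\begin{equation}\label{eq:sqrt}
|f(p',y)-z|\le C\sqrt{G(p',z,y)},\qquad(p',z)\in N,\quad y\in[0,1].
\end{equation}
Choose $L'\ge L$ such that the left-hand side is at most $L'\delta$ on $N\times[0,1]$. The claim is then clear when $y\notin[\delta,1-\delta]$. Otherwise, since $\partial_yG=f-z$,
\[
0\le G(p',z,y+h)\le G(p',z,y)+h\,(f(p',y)-z)+L'h^2/2,\qquad|h|\le\delta,
\]
and it suffices to take $h=(z-f(p',y))/L'$.

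Let $t_k=T-2^{-k}(T-t)$ and $Q_k=(P_{t_k},z_{t_k})$. We have
\[
z_{t_{k+1}}-z_{t_k}=\frac1{T-t_{k+1}}\int_{t_k}^{t_{k+1}}\bigl(z_{t_k}-f(P_r,Y_r)\bigr)dr.
\]
By \eqref{eq:sqrt}, \eqref{eq:gap} and Jensen's inequality,
\[
\EE\bigl[|Q_{k+1}-Q_k|\,\big|\cF_{t_k}\bigr]\le C(T-t_k)^{1/4}\qquad\text{on }\{Q_k\in N\}.
\]
Let $\nu$ be the first $k$ such that $Q_k\notin N$. Then $\EE\sum_{k<\nu}|Q_{k+1}-Q_k|\le C(T-t)^{1/4}$. The sum is at least $\rho$ on $\{\nu<\infty\}$, so that $\PP\{\nu<\infty\}\le C\rho^{-1}(T-t)^{1/4}$.

On $\{\nu=\infty\}$, the sequence $(z_{t_k})$ is bounded. Hence $E_T=0$ and $(P_T,f(P_T,Y_T))\in N$. By (i) and the choice of $N$, we get $Y_T\in(\delta,1-\delta)$ a.s.\ on this event.

\smallskip
(iii) By (ii) and the Markov property, it suffices to show that $(p_0,(T-s)z^*)$ is in the support of $(P_s,E_s)$ for all $s\in(t,T)$. By \eqref{eq:ode}, $E_s$ is a continuous function of the path of $P$ on $[t,s]$. Consider this function on the convex set of continuous paths from $p$ to $p_0$. It is unbounded from above and from below, because $|\partial_pf|\ge1/L$. It therefore takes the value $(T-s)z^*$. The law of the non-degenerate diffusion $P$ charges every neighborhood of the corresponding path, which completes the proof. \qed

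\begin{remark}\label{re:Z}
Under \eqref{eq:ol}, $Z$ is unbounded whenever $0<Y_t<1$. Indeed, if $|Z|\le C$, then $e^{\pi^2C^2s/2}\sin(\pi Y_s)$ is a submartingale. This implies $\PP\{0<Y_T<1\}>0$, contradicting (i). Such initial conditions exist, since $v(t,p,\cdot)$ is continuous with limits $0$ and $1$.
\end{remark}

\section{\textbf{Sharpness of the Assumptions}}\label{se:sharp}

Except in the last subsection, $\phi=\one_{[0,\infty)}$.

\subsection{Formation of a Shock}
In our first two examples, the change of variable of \cite[Section 3.1]{CD} and the substitution $U=Y-1/2$ reduce the system on $[0,T]$ to
\begin{equation}\label{eq:X}
dX_s=U_s\,ds+\langle\theta(s),dW_s\rangle,\qquad U_T=\tfrac12\sgn X_T\ \text{ on }\{X_T\ne0\}.
\end{equation}
Here $U$ is a martingale with values in $[-1/2,1/2]$ and $\theta$ is deterministic. In both examples, Theorem \ref{th:main} applies on $[t,T]$ for every $t>0$, and we assume in the next lemma that this is the case. Thus every solution satisfies $U_s=u(s,X_s)$ for $0<s<T$. The function $u$ is continuous, and it is non-decreasing and Lipschitz in $x$, locally uniformly in time. It is odd in $x$, by uniqueness and the symmetry $W\mapsto-W$.

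\begin{lemma}\label{le:shock}
Assume that $|\theta(s)|\le\varepsilon s^\gamma$, where $\gamma>1/2$ and $\varepsilon$ is small enough in terms of $\gamma$ and $T$. Then:

{\rm(a)} there are at least two solutions of \eqref{eq:X} on $[0,T]$ with $X_0=0$;

{\rm(b)} for any solution on $[0,T]$, a.s., $U_0\sgn X_0\ge1/4$ on $\{X_0\ne0\}$, and $|U_0|\notin(0,1/4)$ on $\{X_0=0\}$.
\end{lemma}

\noindent{\bf Proof.} \textit{First Step. A subsolution.} Let $\beta=2\gamma>1$ and set
\[
h(s,x)=m(s)\tanh(k(s)x),\qquad m(s)=\tfrac14(1+s/T),\qquad k(s)=k_0s^{-\beta}.
\]
Assume that $\varepsilon^2k_0\le1/8$, so that $m-|\theta|^2k\ge1/8$. For $x>0$ and $\zeta=k(s)x$, we have $\zeta\coth\zeta\le1+\zeta$. A direct computation then gives
\[
\frac{\partial_sh+\frac12|\theta|^2\partial^2_{xx}h+h\,\partial_xh}{\tanh\zeta}\ge\frac1{4T}+m\sech^2\zeta\,\Bigl[\frac k8-\frac{\beta(1+\zeta)}s\Bigr].
\]
The bracket is negative only if $1+\zeta>k_0s^{1-\beta}/(8\beta)$. In that case the last term is at least
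\[
-\frac{C_\beta}s(1+\zeta)^{-1/(\beta-1)}\ge-C_\beta\Bigl(\frac{8\beta}{k_0}\Bigr)^{1/(\beta-1)}.
\]
We fix $k_0$ so large that this exceeds $-1/(4T)$. Then $h$ is a subsolution for $x>0$.

Start the solution from $x>0$ at time $t>0$, and let $\tau$ be the first zero of $X$, capped at $T$. Set $D_s=U_s-h(s,X_s)$. If $X_\tau=0$, then $D_\tau=\lim_{s\nearrow\tau}u(s,X_s)\ge0$. Otherwise $\tau=T$ and $U_T=1/2$, so that again $D_\tau\ge0$. Before $\tau$, the drift of $D$ is at most $-D\,\partial_xh$. Hence $D_s\exp(\int_t^s\partial_xh\,dr)$, stopped at $\tau$, is a supermartingale, and $D_t\ge0$. By symmetry,
\begin{equation}\label{eq:steep}
u(t,x)\sgn x\ge\tfrac14\tanh\bigl(k_0t^{-\beta}|x|\bigr),\qquad0<t<T,\quad x\in\RR.
\end{equation}

\textit{Second Step. Conclusion.} Let $N_s=\int_0^s\langle\theta,dW\rangle$. Since $\beta>1$, there is a sequence $t_n\searrow0$ such that $N_{t_n}/t_n\to0$ a.s.

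The first part of (b) follows from \eqref{eq:steep} and the continuity of $(X,U)$ at $0$. On $\{X_0=0\}$, we have $X_{t_n}/t_n\to U_0$. If moreover $U_0\ne0$, then $t_n^{-\beta}|X_{t_n}|\to\infty$, and \eqref{eq:steep} gives $|U_0|\ge1/4$.

For (a), let $X^n$ be the solution starting from $t_n/2+N_{t_n}$ at time $t_n$. Since $|u|\le1/2$, we have $X^{n+1}_{t_n}\le X^n_{t_n}$ and $|X^n_s-N_s|\le s/2$. So $X^n$ decreases to a solution of $X_s=\int_0^su(r,X_r)dr+N_s$. On each interval $[s,T]$ with $s>0$, the pair formed by $X$ and $U=u(\cdot,X)$ is the solution of \eqref{eq:X} starting from $X_s$. The bounded martingale $U$ extends to time $0$, and \eqref{eq:steep} yields
\[
\EE[U_0]=\lim_{n\to\infty}\EE\bigl[u(t_n,t_n/2+N_{t_n})\bigr]\ge1/4.
\]
The symmetric construction gives a solution with $\EE[U_0]\le-1/4$. \qed

\subsection{The Exponent $2$ Cannot Be Lowered}
For convenience, we work on the time interval $[-1,1]$, with $W$ started at time $-1$. Take $d=1$, $b=0$, $\sigma(s)=\varepsilon\max(s,0)^\gamma$ and
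\[
f(s,p,y)=p+(y-\tfrac12)\ \text{ if }s\le0,\qquad f(s,p,y)=p-(y-\tfrac12)\ \text{ if }s>0.
\]
Conditions (H.1), (H.2) and \eqref{eq:trans} hold with $\ell=1$, $\lambda=2\cdot\one_{(0,1]}$ and $c(s)=(1-s)\sigma(s)$. We have $\lambda/c\in L^q_{\rm loc}([-1,1))$ if and only if $q\gamma<1$. In particular, the system is well posed when $\gamma<1/2$.

\begin{proposition}
If $\gamma>1/2$ and $\varepsilon$ is small enough, there are at least two solutions starting from $(t,p,e)=(0,0,0)$. There is no solution starting from $(-1,0,e)$ when $0<e<1/4$.
\end{proposition}

\noindent{\bf Proof.} On $[0,1]$, the process $X_s=E_s-(1-s)P_s$ satisfies \eqref{eq:X} with $\theta=-c$. The first claim is thus Lemma \ref{le:shock}(a).

Consider a solution starting from $(-1,0,e)$, with $0<e<1/4$. Then $X_0=-\int_{-1}^0(U_s-e)ds$. By Lemma \ref{le:shock}(b), $X_0(U_0-e)\ge0$. On the other hand, the martingale property gives
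\[
\EE[X_0(U_0-e)]=-\EE\int_{-1}^0(U_s-e)^2ds.
\]
Hence $U=e$ on $[-1,0]$. Then $X_0=0$ and $U_0\in(0,1/4)$, which contradicts Lemma \ref{le:shock}(b). \qed

\subsection{Ellipticity of the Driving Diffusion Is Not Enough}
Identify $\RR^2$ with $\mathbb C$ and take
\[
T=2\pi,\qquad dP_s=iP_s\,ds+\varepsilon\,dW_s,\qquad f(p,y)=\operatorname{Re}p+\tfrac12-y.
\]
The coefficients do not depend on time, $P$ is uniformly elliptic, and $|\partial_pf|=1$. Let $a(s)=\int_0^{T-s}e^{ir}dr$. The process $X_s=E_s-\operatorname{Re}(a(s)P_s)$ satisfies \eqref{eq:X} with
\[
|\theta(s)|=\varepsilon|a(s)|=2\varepsilon\sin(s/2)\le\varepsilon s.
\]
Moreover, \eqref{eq:trans} holds with $c(s)=|\theta(s)|$ for $0<s<T$. So the system is well posed from every initial time $t>0$. Yet, for small $\varepsilon$, Lemma \ref{le:shock}(a) gives two solutions starting from $(0,p,0)$, for every $p$. One degenerate instant suffices to destroy uniqueness.

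In dimension $1$, the uniform lower bound in Corollary \ref{co:N} cannot be weakened to $\partial_pf>0$. Take $P=W$ and $f(p,y)=\frac12-y+\frac14\tanh p$. Both $Y\equiv0$ and $Y\equiv1$ give solutions starting from $(0,0,e)$ when $|e|<T/4$.

\subsection{The Terminal Condition Must Be Monotone}
It is tempting to expect that \eqref{eq:trans}, like ellipticity in \cite{Delarue}, makes the system well posed for every smooth bounded $\phi$. This is false.

\begin{proposition}
There are coefficients satisfying {\rm({\bf H})}, with $f$ non-decreasing in $y$, for which \eqref{eq:fbsde} with $Y_T=\frac12(1+\sin E_T)$ has at least three solutions starting from $(0,0,e)$, for all $e$ in a neighborhood of $0$.
\end{proposition}

\noindent{\bf Proof.} Take $d=T=3$, $b=0$ and $\sigma(s)=\operatorname{diag}(\one_{s<1},\one_{1\le s<2},\one_{s\ge1})$. Let $\Psi(x)=x+\frac12\sin x$ and let $\mathcal N$ be the standard Gaussian distribution function. For $a>0$, set
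\[
f(s,p,y)=\begin{cases}a(y-\frac12),&s<1,\\ p_3,&1\le s<2,\\ p_3+\Psi\bigl(p_1+2\pi\mathcal N(p_2)\bigr),&s\ge2.\end{cases}
\]
Assumption ({\bf H}) holds with $\ell=\lambda=1$ and $c(s)=\min(1/2,3-s)$. For $\eta$, take the first basis vector when $s<1$ and the third one when $s\ge1$.

Starting from $p=0$ at time $0$, we have
\[
E_3=E_1-\int_1^3P^3_s\,ds-\Psi(P^1_1+\Theta),\qquad\Theta=2\pi\mathcal N(P^2_2).
\]
The variable $\Theta$ is uniform on $[0,2\pi]$, the integral is a centered Gaussian variable of variance $8/3$, and they are independent of each other and of $\cF_1$. The function $e^{-i\Psi}$ is $2\pi$-periodic, with mean
\[
-\frac1{2\pi}\int_0^{2\pi}\sin x\,\sin\bigl(\tfrac12\sin x\bigr)\,dx<0.
\]
Therefore
\[
\EE\bigl[\tfrac12(1+\sin E_3)\big|\cF_1\bigr]=\tfrac12-A\sin E_1,
\]
where $A\in(0,1/2)$ is a constant which does not depend on $a$. The dependence upon $P^1_1$ has disappeared.

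It follows that each root $y$ of $y=A\sin(ay-e)$ gives a solution, for which $Y=\frac12+y$ on $[0,1]$. If $aA>1$, the intermediate value theorem provides at least three roots for all $e$ close to $0$. \qed

\end{document}
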